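# Minimum Distance Threshold Selection: Optimal Estimation and Inconsistent Testing of Pareto Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** A widely used way to fit a Pareto tail is to choose the threshold that minimizes the Kolmogorov–Smirnov distance between the excesses and the fitted model, and then to validate the fit by a bootstrap test. We derive the limit theory of both steps under a second-order condition that covers heavy and light tails. If the second-order parameter $\rho$ is negative, the rule finds the optimal order of the number of exceedances without any tuning. It then yields confidence intervals of exact asymptotic level, whose order of length cannot be improved. The test, however, is inconsistent. Its $p$-value has a limit distribution that depends on $\rho$ alone, and this limit is the same for lognormal, exponential and half-normal data as for the heavy-tailed loggamma distribution.

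## 1 Introduction

If a distribution has a regularly varying tail, its relative excesses over a high threshold are approximately Pareto distributed. To use this fact one must choose a threshold, and one would like to verify that the model holds there. Beirlant, Joossens and Segers (2009) eased the first task by adding a second-order term to the model. Their extended Pareto (EPD) estimators are asymptotically unbiased as long as the number $k$ of exceedances does not exceed the order at which the bias and the standard deviation of the Hill (1975) estimator balance. That order depends on the unknown distribution, and both tasks are left to the inspection of a plot. Belzile and Davison (2026) review the many attempts to automate them.

The automatic procedure that dominates empirical work on power laws is that of Clauset, Shalizi and Newman (2009). Its selection step goes back to Pickands (1975). One takes the threshold at which the fitted Pareto distribution is closest to the empirical excess distribution, and calibrates the minimal distance by a semiparametric bootstrap. Broido and Clauset (2019) applied the procedure to nearly a thousand networks, and Voitalov et al. (2019) questioned whether such a test can say anything about regular variation.

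The theory is limited. Bhattacharya et al. (2020) proved that the resulting Hill estimator is consistent. Drees et al. (2020) studied its asymptotic distribution for tails that are *exactly* Pareto beyond some point. To our knowledge, neither a rate nor a limit distribution is known when the Pareto model is only an approximation, and there is no asymptotic theory for the test.

The aim of this paper is to settle both questions. The main results are as follows.

1. The selected $k$, divided by the balancing sequence $k_n$, has a limit distribution on $(0,\infty)$ that depends only on the second-order parameter $\rho\le0$. Heavy tails are not required.
2. On the class of Beirlant et al. (2009), the Hill and EPD estimators at the selected threshold converge at the rate $k_n^{-1/2}$. They yield fully automatic confidence intervals of exact asymptotic level. No interval that is valid on this class is of smaller order throughout it.
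3. The limit distribution of the bootstrap $p$-value also depends only on $\rho$. The test accepts a power law for lognormal, Weibull or half-normal data with a probability that does not vanish as $n\to\infty$. In the limit it treats these distributions exactly as it treats the loggamma distribution.

Other rules are known to find the optimal order of $k$, notably those of Drees and Kaufmann (1998) and Danielsson et al. (2001). They need auxiliary sequences or subsample sizes. The rules of Carpentier and Kim (2015), Boucheron and Thomas (2015) and Lederer et al. (2025) have uniform guarantees, at the price of an iterated logarithm. Zhou (2026) constructs intervals that remain valid after selection from a grid, assuming that the grid has the right order and that $\rho$ lies in a stated range.

Our results hold for each fixed distribution, not uniformly, and concern independent continuous data. We do not treat selection based on the generalized Pareto fit, and we characterize the limit distributions without tabulating them.

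Section 2 defines the rule, the class of distributions and the limit process. Estimation is treated in Section 3 and the test in Section 4. The appendices contain auxiliary results on the limit process and on tail quantile processes, followed by the proofs of the main theorems.

## 2 The Minimum Distance Threshold

Throughout, $X_1,\dots,X_n$ are independent with a continuous distribution function $F$ such that $F(0)=0$. Write $\overline F=1-F$, and let $Y_j=\log X_{n-j+1:n}$ be the logarithm of the $j$th largest observation.

**Definition 2.1.** For $2\le k\le n$, put
$$
H_k=\frac1k\sum_{j=1}^k(Y_j-Y_k),\qquad
D_k=\sup_{y\ge0}\Big|\frac1k\sum_{j=1}^k\mathbf 1(Y_j-Y_k>y)-e^{-y/H_k}\Big|,
$$
with $D_k=1$ if $H_k=0$. The *minimum distance rule* selects the smallest minimizer $\hat k$ of $D_k$.

Let $U(y)=\inf\{x:F(x)\ge1-1/y\}$ and $V(z)=\log U(e^z)$. The Pareto model holds exactly if $V$ is linear. The next definition describes the curvature of $V$ in terms of
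$$
\Psi_\rho(y)=\int_0^y(y-v)e^{\rho v}\,dv,\qquad y\in\mathbb R .
$$

**Definition 2.2.** Let $\rho\le0$. We write $F\in\mathcal S(\rho)$ if there are measurable functions $a>0$ and $A$, with $A$ tending to zero and eventually of constant sign $\kappa\in\{-1,1\}$, such that as $z\to\infty$,
$$
\sup_{y\ge0}e^{-y/8}\Big|\frac{V(z+y)-V(z)-a(z)y}{a(z)A(z)}-\Psi_\rho(y)\Big|\to0, \tag{2.1}
$$
while $a(z+y)/a(z)\to1$ and $A(z+y)/A(z)\to e^{\rho y}$ for every $y$. If $\rho=0$, we also require $|A|$ to be eventually nonincreasing.

Apart from the last requirement, this is the usual second-order condition for $\log X$ in the Gumbel domain, in weighted form (de Haan and Ferreira, 2006, Section 2.3). We apply the uniform convergence theorem and Potter's bounds (Bingham et al., 1987, Theorems 1.5.2 and 1.5.6) to $a\circ\log$ and $|A|\circ\log$.

Recall from Beirlant et al. (2009) that $F\in\mathcal F(\gamma,\tau)$, with $\tau<0<\gamma$, means
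$$
\overline F(x)=Cx^{-1/\gamma}\{1+\gamma^{-1}\delta(x)\},
$$
where $\delta$ is eventually of constant sign and $|\delta|$ is regularly varying with index $\tau$.

**Proposition 2.3.**

(a) *If $F\in\mathcal F(\gamma,\tau)$, then $F\in\mathcal S(\rho)$ with $\rho=\gamma\tau$, and one can take $a=\gamma(1+A/\rho)$.*

(b) *Suppose $V$ is eventually twice continuously differentiable and $V''/V'\sim A$, with $A$ as in Definition 2.2. Then $F\in\mathcal S(\rho)$ with $a=V'$.*

*Proof.* (a) By Lemma 2.4 of Beirlant et al. (2009), $V(z)=\gamma\log C+\gamma z+\eta(z)$, where $\eta$ is eventually of constant sign and $\eta(z+y)/\eta(z)\to e^{\rho y}$. Since $\rho<0$, the convergence is uniform in $y\ge0$. Take $A=\rho^2\eta/\gamma$ and $a=\gamma+\rho\eta$.

(b) By Taylor's formula, the quotient in (2.1) equals
$$
\int_0^y(y-v)\frac{V''(z+v)}{V'(z)A(z)}\,dv .
$$
The fraction tends to $e^{\rho v}$ locally uniformly, and it is eventually bounded by $4e^{v/16}$. □

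The function $y\mapsto y/A(\log y)^2$ is regularly varying with positive index. Hence there is an intermediate sequence $k_n$, unique up to asymptotic equivalence, such that
$$
\sqrt{k_n}\,|A(z_n)|\to1,\qquad z_n=\log(n/k_n). \tag{2.2}
$$
For $\rho<0$, this is the order of $k$ that minimizes the asymptotic mean squared error of the Hill estimator. Table 1 gives examples.

| distribution | regularly varying | $\rho$ | $A(z)\sim$ | $k_n\sim$ |
|---|---|---|---|---|
| Burr, $\overline F(x)=(1+x^{-\rho/\gamma})^{1/\rho}$ | yes | $\rho$ | $\rho e^{\rho z}$ | $(-n^{-\rho}/\rho)^{2/(1-2\rho)}$ |
| Fréchet | yes | $-1$ | $-e^{-z}/2$ | $(2n)^{2/3}$ |
| loggamma, shape $b\ne1$ | yes | $0$ | $(1-b)/z^2$ | $(\log n)^4/(b-1)^2$ |
| lognormal | no | $0$ | $-1/(2z)$ | $4(\log n)^2$ |
| Weibull, exponential, half-normal | no | $0$ | $-1/z$ | $(\log n)^2$ |

*Table 1. Second-order behaviour of selected distributions.*

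We now describe the limit process. For a continuous function $Z$ on $(0,\infty)$ with $t^{3/4}Z(t)\to0$ as $t\downarrow0$, define
$$
r_t(u)=Z(tu)-Z(t)+\log u\int_0^1\{Z(tv)-Z(t)\}\,dv,\qquad
D(t)=\sup_{0<u\le1}u\,|r_t(u)|. \tag{2.3}
$$
Unless stated otherwise, we take
$$
Z(t)=W(t)/t+\Psi_\rho(-\log t), \tag{2.4}
$$
where $W$ is a standard Brownian motion.

**Proposition 2.4.** *For every $\rho\le0$, almost surely, $D$ attains its infimum $M$ over $(0,\infty)$ at exactly one point $T$. Moreover, $0<M<\lim_{t\to\infty}D(t)\le\infty$.*

The proof is in Appendix A. The case $\rho=0$ is delicate, because $D(t)$ then has a finite limit and the minimum is created entirely by the noise.

## 3 Threshold and Parameter Estimation

Let $\rightsquigarrow$ denote convergence in distribution.

**Theorem 3.1.** *If $F\in\mathcal S(\rho)$ with $\rho\le0$, then*
$$
\big(\hat k/k_n,\ \sqrt{k_n}\,D_{\hat k}\big)\rightsquigarrow(T,M),\qquad n\to\infty .
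$$
*In particular,*
$$
\hat\rho=-\frac{\log\hat k}{2\log(n/\hat k)}=\rho+o_p(1). \tag{3.1}
$$

Reading $\rho$ off a selected sample fraction, as in (3.1), is an idea of Danielsson et al. (2001).

Now let $\rho<0$. Besides $H_{\hat k}$, we consider the EPD estimator of Beirlant et al. (2009), evaluated at $\hat k$ and $\hat\rho$:
$$
\hat\gamma^{\rm E}=H_{\hat k}\Big[1-\frac{(1-2\hat\rho)(1-\hat\rho)^2}{\hat\rho^3}
\Big\{\frac1{\hat k}\sum_{j=1}^{\hat k}e^{\hat\rho(Y_j-Y_{\hat k})/H_{\hat k}}-\frac1{1-\hat\rho}\Big\}\Big].
$$
Define
$$
G^{\rm H}(t)=\int_0^1Z(tu)\,du-Z(t)+\frac1\rho,\qquad
G^{\rm E}(t)=G^{\rm H}(t)-\frac{(1-2\rho)(1-\rho)^2}{\rho^2}\int_0^1u^{-\rho}r_t(u)\,du .
$$

**Theorem 3.2.** *Let $F\in\mathcal F(\gamma,\tau)$ and $\rho=\gamma\tau$. Let $(\hat\gamma,G)$ be either $(H_{\hat k},G^{\rm H})$ or $(\hat\gamma^{\rm E},G^{\rm E})$, and put $L_\rho=\sqrt T\,G(T)$. Then*
$$
\sqrt{\hat k}\,(\hat\gamma/\gamma-1)\rightsquigarrow\kappa L_\rho . \tag{3.2}
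$$
*If $0<\alpha<1$ and $c_\rho$ is the $1-\alpha$ quantile of $|L_\rho|$, then the interval*
$$
\Big[\hat\gamma\big(1-c_{\hat\rho}/\sqrt{\hat k}\big),\ \hat\gamma\big(1+c_{\hat\rho}/\sqrt{\hat k}\big)\Big] \tag{3.3}
$$
*contains $\gamma$ with probability tending to $1-\alpha$.*

For fixed $t$, the variable $G^{\rm E}(t)$ is centered normal, in agreement with Theorem 3.1 of Beirlant et al. (2009). The quantile $c_\rho$ replaces the normal quantile because $T$ depends on the same Brownian motion. It is a fixed function of $\rho$, so (3.3) requires no choice other than the level.

The length of (3.3) is of order $k_n^{-1/2}$. The next result shows that no valid interval does better on the whole class. In this sense, the restriction to $k=O(k_n)$ in the theory of the EPD cannot be removed by any other method.

**Proposition 3.3.** *Let $\tau<0$ and $\alpha<1/2$. Let $I_n$ be closed intervals based on the sample such that $\liminf_n\Pr(\gamma\in I_n)\ge1-\alpha$ for every $\gamma>0$ and every $F\in\mathcal F(\gamma,\tau)$. Then there are such an $F$ and a constant $c>0$ for which*
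$$
\liminf_{n\to\infty}\Pr\big(|I_n|\ge c\,k_n^{-1/2}\big)>0 .
$$

Theorem 3.2 carries over to small tail probabilities $p_n=\overline F(x_n)$. Put $\hat u=X_{n-\hat k+1:n}$ and $\hat p_n=(\hat k/n)(x_n/\hat u)^{-1/\hat\gamma}$.

**Corollary 3.4.** *In Theorem 3.2, suppose $d_n=k_n/(np_n)\to\infty$ and $\log d_n=o(\sqrt{k_n})$. Then*
$$
\frac{\sqrt{\hat k}}{\log\{\hat k/(n\hat p_n)\}}\Big(\frac{\hat p_n}{p_n}-1\Big)\rightsquigarrow\kappa L_\rho .
$$

The proofs for this section are given in Appendix C.

## 4 The Goodness-of-Fit Test

Clauset et al. (2009) validate the fit as follows. Draw $n$ new observations independently. With probability $\hat k/n$, an observation comes from the Pareto distribution above $\hat u$ with extreme value index $H_{\hat k}$. Otherwise it is chosen uniformly from the $n-\hat k$ smallest data points. Compute the distances $D_k^*$ for the new sample, and put
$$
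\pi_n=\Pr\big(\min_kD_k^*\ge D_{\hat k}\ \big|\ X_1,\dots,X_n\big).
$$
The power law is rejected if $\pi_n\le\alpha$, usually with $\alpha=0.1$.

Let $W^*$ be a Brownian motion independent of $W$, and put
$$
Z^*(t)=W^*(t)/t+Z(t)-r_T(t/T)\,\mathbf 1(t\le T).
$$
Let $D^*$ be obtained from $Z^*$ through (2.3). Define $M^*=\inf_{t>0}D^*(t)$ and $\pi_\rho=\Pr(M^*\ge M\mid W)$.

**Theorem 4.1.** *If $F\in\mathcal S(\rho)$ with $\rho\le0$, then $\pi_n\rightsquigarrow\pi_\rho$. The distribution of $\pi_\rho$ depends only on $\rho$, and for every $\alpha<1$,*
$$
\liminf_{n\to\infty}\Pr(\pi_n>\alpha)\ge\Pr(\pi_\rho>\alpha)>0 .
$$

The proof is in Appendix D. The explanation is that the rule raises the threshold until the lack of fit is comparable to the noise. The test therefore faces a local alternative, however far $F$ is from a power law and however large $n$ is.

**Example 4.2.** All distributions in the last three rows of Table 1 have $\rho=0$. In practice, $\pi_n$ is estimated from a fixed number of bootstrap samples, which gives a conditionally binomial count with parameter $\pi_n$. For every critical value, the rejection probability thus converges to one and the same number for all these distributions. This number is less than one, unless the test always rejects. So the limiting power against the half-normal distribution equals the limiting probability of rejecting the loggamma distribution, whose tail is regularly varying.

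The selected threshold does carry information. By Theorem 3.1, the probability that $\hat k>\exp\sqrt{\log n}$ tends to one on every class $\mathcal F(\gamma,\tau)$. It tends to zero for all distributions in the last three rows of Table 1.

## Appendix A. The Limit Process

From now on, $C$ denotes a constant that may change from line to line. For $h$ on $(0,1]$ and $x$ on $(0,\infty)$, put
$$
\|h\|=\sup_uu^{3/4}|h(u)|,\qquad
Rh(u)=h(u)+\log u\int_0^1h,\qquad
\|x\|_w=\sup_tw(t)|x(t)|,
$$
where $w(t)=\min(t^{3/4},t^{1/4})$. The operator $R$ is bounded for $\|\cdot\|$ and annihilates $\log u$, and $r_t=R\{Z(t\,\cdot)-Z(t)\}$. In particular, $D$ is continuous.

Write $B(t)=W(t)/t$ and $f(t)=\Psi_\rho(-\log t)$. Almost surely, $wB$ vanishes at $0$ and at $\infty$. The difference $f(tu)-f(t)$ equals $t^{-\rho}f(u)$ plus a multiple of $\log u$. For $t\ge1$ we have $\|x(t\,\cdot)-x(t)\|\le2t^{-1/4}\|x\|_w$. Hence, whenever $Z=x\pm f$ with $\|x\|_w<\infty$,
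$$
D(t)=t^{-\rho}d_\rho+O(t^{-1/4}),\qquad t\to\infty, \tag{A.1}
$$
where $d_\rho=\sup_uu|Rf(u)|>0$. Thus $D(\infty)=\lim_{t\to\infty}D(t)$ is infinite if $\rho<0$ and equals $d_0$ if $\rho=0$.

The second difference $\nabla x(s)=x(s)-2x(2s)+x(4s)$ annihilates constants and logarithms. Therefore (2.3) gives
$$
|\nabla Z(s)|\le18\,D(t),\qquad4s\le t\le8s. \tag{A.2}
$$

**Lemma A.1.** *Let $Z=B+g$, where $g$ is non-random and continuous, with $t^{3/4}g(t)\to0$ as $t\downarrow0$.*

(i) *For all $K,\eta>0$, we have $\Pr\{\inf_{t\le K}D(t)\le\eta\}\le C\eta\sqrt K$, with $C$ not depending on $g$. Hence, almost surely, $D$ is positive and $D(t)\to\infty$ as $t\downarrow0$.*

(ii) *The minimum of $D$ over a compact interval has no atoms. The minima over two disjoint compact intervals differ almost surely.*

*Proof.* (i) The variable $\nabla Z(s)$ is normal with variance proportional to $1/s$. Apply (A.2) and sum over $s=2^j\le K/4$, $j\in\mathbb Z$.

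(ii) We use the fibering method of Davydov et al. (1998). Let $m_1,m_2$ be the minima over intervals $J_1,J_2$, with $J_1$ to the left of $J_2$. For $\phi\in C_c^\infty(0,\infty)$, replacing $Z$ by $Z+c\phi$ shifts $W$ in the Cameron–Martin direction $s\phi(s)$. The conditional laws of $W$ on lines in this direction are absolutely continuous, and $m_1,m_2$ are Lipschitz in $c$.

A Lipschitz function on the line has derivative zero almost everywhere on each of its level sets. So, almost surely, the derivatives $\partial_\phi m_i$ at $c=0$ exist, and they agree on the event $\{m_1=m_2\}$. This holds simultaneously for all $\phi$ in a countable subset of $C_c^\infty(0,\infty)$ that is dense in the supremum norm.

Let $t_i\in J_i$ be minimizers, and let $D'(t;\phi)$ be the right derivative of $D(t)$ in the direction $\phi$. Then $\partial_\phi m_2\le D'(t_2;\phi)$ and $-\partial_\phi m_1\le D'(t_1;-\phi)$. Thus, almost surely on $\{m_1=m_2\}$,
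$$
D'(t_2;\phi)+D'(t_1;-\phi)\ge0. \tag{A.3}
$$
The left side is Lipschitz in $\phi$ for the supremum norm, so (A.3) extends to all $\phi\in C_c^\infty(0,\infty)$.

We construct a direction that violates (A.3). Let
$$
S_i^\pm=\{s\in(0,t_i]:(s/t_i)\,r_{t_i}(s/t_i)=\pm D(t_i)\}.
$$
The function $u\,r_t(u)$ is continuous and vanishes at $0$ and $1$, and $D(t_i)>0$. Hence $S_i^+$ and $S_i^-$ are disjoint compact subsets of $(0,t_i)$. Take $s_0>0$ to the left of all four sets. Choose $\phi\in C_c^\infty(0,t_1)$ such that
$$
s\phi(s)=\pm1\ \text{ on }S_1^\pm,\qquad |s\phi(s)|\le1\ \text{ for }s\ge s_0,\qquad\int\phi=0 .
$$
The last condition is met by adjusting $\phi$ on $(0,s_0)$.

For $t\ge t_1$, adding $c\phi$ to $Z$ changes $u\,r_t(u)$ by $c\,s\phi(s)/t$, where $s=tu$. The right derivative of a supremum norm is the maximum of the signed perturbation over the extremal points. Therefore
$$
D'(t_1;-\phi)=-1/t_1,\qquad D'(t_2;\phi)\le1/t_2 .
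$$
Since $t_1<t_2$, this contradicts (A.3), so $\Pr(m_1=m_2)=0$.

Finally, on a level set of $m_1$ we have $\partial_\phi m_1=0$ almost surely, and so $D'(t_1;-\phi)\ge0$ for all $\phi$. The same construction contradicts this. □

*Proof of Proposition 2.4.* The function $-uf(u)$ belongs to the Cameron–Martin space on $[0,1]$ and vanishes at $1$. Every ball around it in the norm $\sup_uu^{-1/4}|\cdot|$ therefore has positive Wiener measure. It follows that
$$
\Pr\{D(1)<\eta,\ |W(1)|\le1\}>0,\qquad\eta>0. \tag{A.4}
$$

We show that $\inf D<D(\infty)$. Only $\rho=0$ needs an argument. Let $D^{(t)}(1)$ be the value of $D(1)$ computed from the Brownian motion $t^{-1/2}W(t\,\cdot)$. For $t\ge1$, the triangle inequality gives
$$
D(t)\le(1-t^{-1/2})\,d_0+t^{-1/2}D^{(t)}(1).
$$
By (A.4) and the ergodicity of Brownian scaling, almost surely $D^{(t)}(1)<d_0$ for some $t=2^j$, $j\ge1$. For that $t$ we have $D(t)<d_0$.

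Together with Lemma A.1(i), this shows that the infimum is attained and positive. Uniqueness follows from Lemma A.1(ii), applied to all pairs of disjoint intervals with rational endpoints. □

## Appendix B. Tail Quantile Processes

Put $\varepsilon_n=k_n^{-1/2}$. For a nonincreasing function $Q$ on $(0,t]$, define
$$
q(u)=Q(tu)-Q(t),\qquad m=\int_0^1q,\qquad
\mathcal D(Q,t)=\sup_{0<u\le1}\big|e^{-q(u)/m}-u\big|,
$$
with $\mathcal D=1$ if $m=0$. If $Q(t)=Y_{\lceil k_nt\rceil}$ and $t=k/k_n$, then $m=H_k$ and $\mathcal D(Q,t)=D_k$.

We need a three-point inequality in the spirit of Pickands (1975). If $4s\le t$ and $d=\mathcal D(Q,t)\le s/(8t)$, then
$$
|\nabla Q(s)|\le5\,(t/s)\,d\,\{Q(s)-Q(4s)\}. \tag{B.1}
$$
Indeed, for $j=1,2,4$, the number $\{Q(js)-Q(t)\}/m$ is within $2dt/(js)$ of $\log\{t/(js)\}$. This gives $|\nabla Q(s)|\le4.5\,m\,dt/s$ and $Q(s)-Q(4s)\ge m$.

**Lemma B.1.** *Let $q(u)=-\log u+h(u)$ be nonnegative and nonincreasing, with $\Delta=\|h\|$ sufficiently small, and let $m=\int_0^1q$. Then*
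$$
\sup_u\big|e^{-q(u)/m}-u+uRh(u)\big|\le C\Delta^{6/5}.
$$
*Moreover, uniformly for $\rho$ in compact subsets of $(-\infty,0)$,*
$$
\int_0^1e^{\rho q/m}=\frac1{1-\rho}+\rho\int_0^1u^{-\rho}Rh(u)\,du+O(\Delta^{6/5}).
$$

*Proof.* We have $m=1+O(\Delta)$ and the identity $q/m=-\log u+Rh/m$. Put $u_0=\Delta^{6/5}$.

For $u\ge u_0$, we have $|Rh(u)|\le C\Delta u^{-3/4}\le C\Delta^{1/10}$. Taylor expansion of the exponential then leaves an error of at most $C\Delta^2u_0^{-1/2}=C\Delta^{7/5}$ in both statements.

For $u<u_0$, monotonicity gives $e^{-q(u)/m}\le Cu_0$, and $e^{\rho q/m}\le1$. Both $u|Rh(u)|$ and $\int_0^{u_0}|Rh|$ are at most $C\Delta u_0^{1/4}$. □

The next lemma is deterministic. It will be applied to the data and to the bootstrap sample.

**Lemma B.2.** *Let $F\in\mathcal S(\rho)$. Let*
$$
\ell_n(t)=\zeta_n-\log t+\varepsilon_n\xi_n(t),\qquad
Q_n(t)=V(\ell_n(t))+a(z_n)\varepsilon_n\psi_n(t) \tag{B.2}
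$$
*be nonincreasing functions on $(0,n/k_n]$. Assume that:*

- *$\zeta_n-z_n\to0$, $\varepsilon_n\xi_n\le C$, and $\psi_n(t)=0$ for $t$ larger than some fixed $t_0$;*
- *$\xi_n\to\xi$ and $\psi_n\to\psi$ in $\|\cdot\|_w$, where $w\xi$ and $w\psi$ are continuous and vanish at $0$ and $\infty$.*

*Put $x=\xi+\psi$, let $D$ be obtained from $Z=x+\kappa f$, and define*
$$
h_{n,t}(u)=\frac{Q_n(tu)-Q_n(t)}{a(\ell_n(t))}+\log u .
$$

(a) *Locally uniformly in $t\in(0,\infty)$,*
$$
\big\|\varepsilon_n^{-1}h_{n,t}-\{x(t\,\cdot)-x(t)+\kappa t^{-\rho}f\}\big\|\to0,\qquad
\varepsilon_n^{-1}\mathcal D(Q_n,t)\to D(t).
$$

(b) $\displaystyle\lim_{K\to\infty}\liminf_{n\to\infty}\inf_{t\ge K}\varepsilon_n^{-1}\mathcal D(Q_n,t)\ge D(\infty)$.

*Proof.* Fix $t_1>0$ and let $t\ge t_1$. Put $z=\ell_n(t)$, so that $z=z_n-\log t+o(1)$ uniformly. Put
$$
y=\ell_n(tu)-\ell_n(t)=-\log u+\varepsilon_n\{\xi_n(tu)-\xi_n(t)\}.
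$$
Then $0\le y\le-\log u+C$, and $y+\log u\to0$ uniformly for $u$ bounded away from zero. By (2.1),
$$
h_{n,t}=\varepsilon_n\{\xi_n(t\,\cdot)-\xi_n(t)\}
+\varepsilon_n\frac{a(z_n)}{a(z)}\{\psi_n(t\,\cdot)-\psi_n(t)\}
+A(z)(f+e_{n,t}). \tag{B.3}
$$
For large $z$ we have $|e_{n,t}(u)|\le Cu^{-1/8}$, so small values of $u$ contribute little to the norm. Hence $\|e_{n,t}\|\le\omega(z)+o(1)$ uniformly in $t\ge t_1$, for a function $\omega$ that vanishes at infinity.

(a) Locally uniformly in $t$, we have $A(z)/\varepsilon_n\to\kappa t^{-\rho}$ and $a(z_n)/a(z)\to1$. This proves the first relation. The second follows from Lemma B.1, because $\mathcal D$ is unchanged when $q$ is rescaled.

(b) Let $t\ge K>\max(2,t_0)$. First suppose $z\ge z_0$, for a large constant $z_0$. Potter's bounds give $a(z_n)/a(z)\le Ct^{1/4}$, and $\|\psi_n(t\,\cdot)\|\le Ct^{-3/4}$. So the first two terms of (B.3) have norm at most $C\varepsilon_nt^{-1/4}$.

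If $\rho<0$, Potter's bounds also give $|A(z)|\ge\varepsilon_nt^{-\rho/2}/3$. If $\rho=0$, monotonicity gives $|A(z)|\ge\{1-o(1)\}\varepsilon_n$. Given $\eta>0$, we can therefore choose $z_0$ and $K$ such that $\|h_{n,t}-A(z)f\|\le\eta|A(z)|$ for large $n$. Enlarging $z_0$ if necessary, Lemma B.1 yields
$$
\mathcal D(Q_n,t)\ge(d_\rho-C\eta)\,|A(z)| .
$$
Combined with the lower bounds on $|A(z)|$, this is the required estimate.

Now suppose $z<z_0$. By (2.1) and the strict convexity of $\Psi_\rho$, there is $z_1>z_0+1$ such that $V$ is continuous at $z_1$, $z_1+\log2$ and $z_1+\log4$, with a nonzero second difference at these points. Put $s=e^{-z_1}n/(4k_n)$. For large $n$ we have $4s\le t\le4e^{z_1}s$. Moreover, $\nabla Q_n(s)$ has a nonzero limit and $Q_n(s)-Q_n(4s)$ has a finite one. By (B.1), $\mathcal D(Q_n,t)$ is bounded away from zero, uniformly in such $t$. □

Let $\Gamma_1<\Gamma_2<\cdots$ be the partial sums of independent standard exponential variables. We may assume that $Y_j=V(\log(\Gamma_{n+1}/\Gamma_j))$.

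**Lemma B.3.** *If $F\in\mathcal S(\rho)$, then for every $b>0$,*
$$
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\Pr\Big(\min_{k\le\eta k_n}D_k\le b\varepsilon_n\Big)=0 .
$$
*The same holds if the $Y_j$ are the order statistics of a standard exponential sample.*

*Proof.* Since $D_k\ge1/k$, only $k\ge1/(b\varepsilon_n)$ matters. Given $k$, let $j$ be the power of two with $4j\le k<8j$. Put $y_1=\log(\Gamma_{2j}/\Gamma_j)$ and $y_2=\log(\Gamma_{4j}/\Gamma_{2j})$.

We may assume $n/2\le\Gamma_{n+1}\le2n$. Outside an event of probability $C/j$, we have $\Gamma_j\ge j/2$ and $2j\le\Gamma_{4j}\le8j$. Apply (2.1) at $z=\log(\Gamma_{n+1}/\Gamma_{4j})$, where Potter's bounds give $|A(z)|\le C\varepsilon_n(k_n/j)^{1/4}$. Together with (B.1), the inequality $D_k\le b\varepsilon_n$ then implies
$$
|y_1-y_2|\le C\varepsilon_n\{b+(k_n/j)^{1/4}\}. \tag{B.4}
$$
This event depends on $k$ only through $j$.

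The variables $y_1$ and $y_2$ are independent. Furthermore, $y_1$ is a sum of independent exponential variables with rates $j,\dots,2j-1$. Its density is log-concave with variance at least $1/(4j)$, and is therefore bounded by $2\sqrt j$. So (B.4) has probability at most $C(1+b)(j/k_n)^{1/4}$.

Summing over the powers of two between $1/(8b\varepsilon_n)$ and $\eta k_n$ gives $C(1+b)\eta^{1/4}+O(\varepsilon_n)$. In the exponential case, the same proof applies with $A=0$. □

## Appendix C. Proofs for Section 3

*Proof of Theorem 3.1.* The function $Q_n(t)=Y_{\lceil k_nt\rceil}$ has the form (B.2), with $\psi_n=0$ and
$$
\zeta_n=\log(\Gamma_{n+1}/k_n),\qquad
\xi_n(t)=\varepsilon_n^{-1}\log\big(k_nt/\Gamma_{\lceil k_nt\rceil}\big).
$$
We have $\zeta_n-z_n=o_p(1)$ and $\varepsilon_n\xi_n\le\log\sup_j(j/\Gamma_j)=O_p(1)$.

By Donsker's theorem, $\xi_n\rightsquigarrow\kappa B$ locally uniformly; the sign is at our disposal by symmetry. To control the two ends of the half-line, note that $|\log(\Gamma_j/j)|\le O_p(1)|\Gamma_j-j|/j$, uniformly in $j$. Rounding $k_nt$ contributes $O(k_n^{-1/4})$ to $\|\xi_n\|_w$. For $v>0$, the Hájek–Rényi inequality gives
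$$
\Pr\Big\{\max_{j\le\eta k_n}\frac{|\Gamma_j-j|}{(jk_n)^{1/4}}>v\Big\}\le\frac{C\sqrt\eta}{v^2},\qquad
\Pr\Big\{\sup_{j\ge Kk_n}\frac{k_n^{1/4}|\Gamma_j-j|}{j^{3/4}}>v\Big\}\le\frac C{v^2\sqrt K}.
$$
The convergence therefore holds in $\|\cdot\|_w$. By the Skorokhod–Dudley representation, we may assume that $\|\xi_n-\kappa B\|_w=o_p(1)$.

Lemma B.2 now applies in probability, with limit function $\kappa Z$ and $Z$ as in (2.4). To see this, restrict to events of probability close to one on which its constants are fixed, and argue along subsequences.

Put $\hat t=\hat k/k_n$. Part (a) gives $\varepsilon_n^{-1}D_{\lceil k_nt\rceil}\to D(t)$ locally uniformly in probability. In particular $D_{\hat k}=O_p(\varepsilon_n)$, so $1/\hat t=O_p(1)$ by Lemma B.3. Since $M<D(\infty)$, part (b) gives $\hat t=O_p(1)$. The minimizer $T$ being unique, we conclude that
$$
\hat t\to T,\qquad\varepsilon_n^{-1}D_{\hat k}\to M\qquad\text{in probability}.
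$$
Finally, (2.2) gives $\log k_n=-2\rho z_n+o(z_n)$, which implies (3.1). □

*Proof of Theorem 3.2.* For $t=k/k_n$ and $z=\ell_n(t)$, Proposition 2.3(a) gives
$$
H_k=\gamma\{1+A(z)/\rho\}\Big(1+\int_0^1h_{n,t}\Big).
$$
Since $\int_0^1f=1/(1-\rho)$, Lemma B.2(a) shows that, locally uniformly in probability,
$$
\varepsilon_n^{-1}(H_k/\gamma-1)\to
\kappa\Big[\int_0^1\{B(tu)-B(t)\}\,du+\frac{t^{-\rho}}{\rho(1-\rho)}\Big]=\kappa G^{\rm H}(t).
$$
By the second part of Lemma B.1 and (3.1), the expression in braces in the definition of $\hat\gamma^{\rm E}$ equals
$$
\varepsilon_n\kappa\rho\int_0^1u^{-\rho}r_T(u)\,du+o_p(\varepsilon_n).
$$
As $\hat t\to T$, this proves (3.2) for both estimators.

Next we show that $L_\rho$ has no atoms. Fix $K$, and take a smooth $\phi$ that equals $\log s$ on $(0,K]$ and vanishes for large $s$. Then $s\phi(s)$ is a Cameron–Martin direction. For $t\le K$, adding $c\phi$ to $Z$ leaves $r_t$ unchanged and changes $G(t)$ by $-c$. For $t\ge K$, it changes $D(t)$ by at most $C|c|$.

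If $T<K$, a small $c$ therefore leaves $T$ unchanged and changes $L_\rho$ by $-c\sqrt T$. So, for every $v$, each line in this direction meets the event $\{T<K,\ L_\rho=v\}$ in isolated points only. The event has probability zero, and $K$ is arbitrary.

Let $\rho'\to\rho<0$, keeping $W$ fixed. The corresponding functions $D$ converge uniformly on each interval $(0,K]$, and (A.1) holds uniformly for $\rho'$ near $\rho$. By Proposition 2.4 the minimizers converge almost surely, and hence so do the variables $L_{\rho'}$.

With probability tending to one, $c_{\hat\rho}$ therefore lies between the $1-\alpha-\eta$ and $1-\alpha+\eta$ quantiles of $|L_\rho|$, for every small $\eta>0$. The claim about (3.3) follows from (3.2). □

*Proof of Proposition 3.3.* We combine Baire's theorem with a two-point construction like that of Hall and Welsh (1984). Put $\beta=-\tau$. Let $\Theta$ be the set of pairs $(\theta,g)$ with $1<\theta<2$ and $g\in C_0[0,\infty)$, $\sup|g|<1$. It is an open subset of a Banach space.

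Given $(\theta,g)$, let $\log X$ have hazard rate
$$
\lambda(s)=\theta+e^{-\beta s}\{2+g(s)\},\qquad s\ge0 .
$$
Then $F\in\mathcal F(1/\theta,\tau)$, and $k_n^{-1/2}$ is of the order $n^{-\beta/(\theta+2\beta)}$. The Kullback–Leibler divergence between two such distributions is at most $C\int e^{-\theta s}(\lambda-\lambda')^2\,ds$.

Fix $\alpha'\in(\alpha,1/2)$. The sets on which $\Pr(1/\theta\in I_n)\ge1-\alpha'$ for all $n\ge N$ are closed in $\Theta$, and they cover it as $N$ varies. By Baire's theorem, one of them has an interior point $(\theta,g)$.

Put $s_n=(\log n)/(\theta+2\beta)$ and $v_n=\eta e^{-\beta(s_n+1)}$. Let $\chi_n$ decrease continuously from $1$ on $[0,s_n]$ to $0$ on $[s_n+1,\infty)$. For small $\eta$, the point $(\theta+v_n,\ g-v_ne^{\beta s}\chi_n)$ belongs to the same closed set.

The two hazard rates agree on $[0,s_n]$ and differ by at most $v_n$ elsewhere. The divergence between the two samples is thus at most $Cnv_n^2e^{-\theta s_n}\le C\eta^2$. By Pinsker's inequality, under $(\theta,g)$ the interval $I_n$ contains both $1/\theta$ and $1/(\theta+v_n)$ with probability at least $1-2\alpha'-C\eta$. This is positive for small $\eta$, and $v_n$ is of the order $k_n^{-1/2}$. □

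*Proof of Corollary 3.4.* By the definition of $\mathcal F(\gamma,\tau)$,
$$
\log\frac{\hat p_n}{p_n}=\log\frac{\hat k}{n\overline F(\hat u)}
+\Big(\frac1\gamma-\frac1{\hat\gamma}\Big)\log\frac{x_n}{\hat u}+O_p\{|\delta(\hat u)|\}.
$$
Since $\overline F(\hat u)=\Gamma_{\hat k}/\Gamma_{n+1}$ and $\hat t\to T$, the first and last terms are $O_p(\varepsilon_n)$. Furthermore, $\log(x_n/\hat u)=\gamma\log d_n+O_p(1)$. Hence $\hat p_n/p_n\to1$ in probability, and the result follows from (3.2). □

## Appendix D. Proof of Theorem 4.1

We keep the construction of Appendix C, and let $(\Gamma^*,\xi_n^*,W^*)$ be an independent copy of $(\Gamma,\xi_n,W)$. Put $B^*(t)=W^*(t)/t$.

*1. The bootstrap quantile process.* Define
$$
\tilde Q_n(t)=\begin{cases}Y_{\hat k}+H_{\hat k}\log(\hat t/t),&t\le\hat t,\\ Q_n(t),&t>\hat t,\end{cases}
\qquad
\sigma_n(t)=\frac n{k_n}\frac{\Gamma^*_{\lceil k_nt\rceil}}{\Gamma^*_{n+1}} .
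$$
The ordered logarithms of the bootstrap sample can be realized as $Y^*_{\lceil k_nt\rceil}=\tilde Q_n(\sigma_n(t))$.

Write $\tilde Q_n=Q_n+a(z_n)\varepsilon_n\psi_n$. Then $\psi_n$ vanishes beyond $\hat t$, and for $t\le\hat t$,
$$
\psi_n(t)=-\frac{a(\ell_n(\hat t))}{a(z_n)}\,\varepsilon_n^{-1}Rh_{n,\hat t}(t/\hat t).
$$
By Lemma B.2(a), $\psi_n$ converges in $\|\cdot\|_w$, in probability, to
$$
\psi(t)=-\kappa\,r_T(t/T)\,\mathbf 1(t\le T).
$$
This function is continuous because $r_T(1)=0$.

We have $-\log\sigma_n(t)=-\log t+\varepsilon_n\xi_n^*(t)+\log(\Gamma^*_{n+1}/n)$. Hence $\tilde Q_n\circ\sigma_n$ has the form (B.2), with $(\zeta_n,\xi_n,\psi_n)$ replaced by
$$
\big(\zeta_n+\log(\Gamma^*_{n+1}/n),\ \ \xi_n^*+\xi_n\circ\sigma_n,\ \ \psi_n\circ\sigma_n\big).
$$
Now $\sigma_n(t)\to t$ uniformly on bounded sets in probability, and $\sup_tt/\sigma_n(t)=O_p(1)$. Consequently $w(t)\le O_p(1)\,w(\sigma_n(t))$ uniformly in $t$. The functions $wB$ and $w\psi$ are continuous and vanish at both ends. It follows that $\xi_n\circ\sigma_n\to\kappa B$ and $\psi_n\circ\sigma_n\to\psi$ in $\|\cdot\|_w$, in probability.

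The bounds in the first hypothesis of Lemma B.2 also hold, with constants that are $O_p(1)$. So the lemma applies, with limit function $\kappa Z^*$.

*2. Convergence of the $p$-value.* On the event $\sigma_n(\eta)\le\hat t$, the $\lceil\eta k_n\rceil$ largest values $Y_j^*$ are an affine image of exponential order statistics. This event has probability tending to one as first $n\to\infty$ and then $\eta\downarrow0$. The conclusion of Lemma B.3 therefore holds for $D_k^*$.

By (A.1) we have $M^*\le D^*(\infty)=D(\infty)$. Combining Lemma B.3 with both parts of Lemma B.2 gives
$$
\varepsilon_n^{-1}\min_kD_k^*\to M^*\qquad\text{in probability}.
$$

Conditionally on $W$, Lemma A.1 applies to $Z^*$, and $M$ is a constant smaller than $D^*(\infty)$. If $M^*=M$, the infimum of $D^*$ is thus attained in a compact interval with rational endpoints. By Lemma A.1(ii), $\Pr(M^*=M)=0$.

Hence $\mathbf 1(\min_kD_k^*\ge D_{\hat k})\to\mathbf 1(M^*\ge M)$ in $L^1$. Taking conditional expectations given $(\Gamma,W)$ yields $\pi_n\to\pi_\rho$ in $L^1$. The definition of $\pi_\rho$ involves no feature of $F$ other than $\rho$.

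*3. Acceptance has positive probability.* We have $\nabla f(s)=s^{-\rho}\nabla f(1)$, and $\nabla f(1)>0$. Put $c_0=\nabla f(1)/3$. For $K\ge1$, let $E_K$ be the event that $|B(s)|\le c_0/4$ for all $s\ge K$, and define $E_K^*$ likewise with $B^*$. Let $0<\eta\le c_0/18$.

Suppose that $E_K$ occurs and that $D(1)<\eta$. By (A.2), $D(t)\ge c_0/9$ for $t\ge4K$. Hence $M<\eta$ and $T<4K$, so that $Z^*=B^*+Z$ on $[4K,\infty)$.

If $E_K^*$ occurs as well, (A.2) gives $D^*(t)\ge c_0/18>M$ for all $t\ge16K$. For $t\le16K$ we use Lemma A.1(i), conditionally on $W$. We obtain
$$
\pi_\rho\ge\Pr(E_K^*)-C\eta\sqrt K\qquad\text{on }E_K\cap\{D(1)<\eta\}.
$$
The right side exceeds $\alpha$ if we choose first $K$ large and then $\eta$ small.

It remains to show that the event on which this bound holds has positive probability. The event in (A.4) depends only on $W$ restricted to $[0,1]$. For large $K$, the independent event
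$$
\{1+|W(s)-W(1)|\le c_0s/4\ \text{ for all }s\ge K\}
$$
has probability at least $1/2$. The intersection of the two is contained in $E_K\cap\{D(1)<\eta\}$. Thus $\Pr(\pi_\rho>\alpha)>0$, and the portmanteau theorem completes the proof. □

## References

Beirlant, J., Joossens, E., Segers, J., 2009. Second-order refined peaks-over-threshold modelling for heavy-tailed distributions. Journal of Statistical Planning and Inference 139, 2800–2815.

Belzile, L. R., Davison, A. C., 2026. Choosing the threshold in extreme value analysis. arXiv:2606.28540.

Bhattacharya, A., Chen, B., van der Hofstad, R., Zwart, B., 2020. Consistency of the PLFit estimator for power-law data. arXiv:2002.06870.

Bingham, N. H., Goldie, C. M., Teugels, J. L., 1987. Regular Variation. Cambridge University Press, Cambridge.

Boucheron, S., Thomas, M., 2015. Tail index estimation, concentration and adaptivity. Electronic Journal of Statistics 9, 2751–2792.

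Broido, A. D., Clauset, A., 2019. Scale-free networks are rare. Nature Communications 10, 1017.

Carpentier, A., Kim, A. K. H., 2015. Adaptive and minimax optimal estimation of the tail coefficient. Statistica Sinica 25, 1133–1144.

Clauset, A., Shalizi, C. R., Newman, M. E. J., 2009. Power-law distributions in empirical data. SIAM Review 51, 661–703.

Danielsson, J., de Haan, L., Peng, L., de Vries, C. G., 2001. Using a bootstrap method to choose the sample fraction in tail index estimation. Journal of Multivariate Analysis 76, 226–248.

Davydov, Yu. A., Lifshits, M. A., Smorodina, N. V., 1998. Local Properties of Distributions of Stochastic Functionals. American Mathematical Society, Providence.

de Haan, L., Ferreira, A., 2006. Extreme Value Theory: An Introduction. Springer, New York.

Drees, H., Janßen, A., Resnick, S. I., Wang, T., 2020. On a minimum distance procedure for threshold selection in tail analysis. SIAM Journal on Mathematics of Data Science 2, 75–102.

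Drees, H., Kaufmann, E., 1998. Selecting the optimal sample fraction in univariate extreme value estimation. Stochastic Processes and their Applications 75, 149–172.

Hall, P., Welsh, A. H., 1984. Best attainable rates of convergence for estimates of parameters of regular variation. The Annals of Statistics 12, 1079–1084.

Hill, B. M., 1975. A simple general approach to inference about the tail of a distribution. The Annals of Statistics 3, 1163–1174.

Lederer, J., Sabourin, A., Taheri, M., 2025. Adaptive tail index estimation: minimal assumptions and non-asymptotic guarantees. arXiv:2505.22371.

Pickands, J., 1975. Statistical inference using extreme order statistics. The Annals of Statistics 3, 119–131.

Voitalov, I., van der Hoorn, P., van der Hofstad, R., Krioukov, D., 2019. Scale-free networks well done. Physical Review Research 1, 033034.

Zhou, Z., 2026. Selection-valid inference for the tail index under second-order bias without estimating the second-order parameter. arXiv:2612.08077.
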